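\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fr}{\mathcal{F}_{\lambda,r}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Connectivity and irreducibility of frame varieties]{Connectivity and Irreducibility of Varieties of Frames with Prescribed Frame Operator and Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
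We solve the frame homotopy problem for an arbitrary frame operator and arbitrary norms. For both real and complex frames, we find the exact degree of connectivity in terms of a hierarchy of linear inequalities that begins with those of Schur and Horn. The components of the real frame space are classified by the signs of an explicit family of minors, and as a consequence we count the components of the set of real symmetric matrices with any given spectrum and diagonal. We then determine exactly which of these frame varieties are irreducible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\F$ be $\R$ or $\C$. A \emph{frame} for $\F^d$ is a spanning list $f_1,\ldots,f_N$, which we regard as the columns of a $d\times N$ matrix $F$. Its \emph{frame operator} is $FF^*$, and after an orthonormal change of coordinates this operator is diagonal. Accordingly, fix $N\geq d\geq1$ and real numbers
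\[
\lambda_1\geq\cdots\geq\lambda_d>0,\qquad r_1\geq\cdots\geq r_N\geq0,\qquad \sum\lambda_j=\sum r_i,
\]
and consider the real algebraic variety
\[
\Fr^\F=\{F\in\F^{d\times N}: FF^*=\diag(\lambda_1,\ldots,\lambda_d),\ \|f_i\|^2=r_i\text{ for all }i\}.
\]
We obtain \emph{Parseval frames} when $\lambda_1=\lambda_d=1$, and \emph{finite unit norm tight frames} (FUNTFs) when $\lambda_1=\lambda_d=N/d$ and every $r_i$ is $1$.

Throughout, we set $\lambda_j=0$ for $j>d$ and write $[n]=\{1,\ldots,n\}$, $r(I)=\sum_{i\in I}r_i$ and $\lambda(J)=\sum_{j\in J}\lambda_j$. By the Schur--Horn theorem \cite{Horn}, $\Fr^\F$ is nonempty exactly when $r$ is \emph{majorized} by $\lambda$, meaning that $r([k])\leq\lambda([k])$ for all $k\in[N]$.

\subsection{The Frame Homotopy Problem}
Larson asked when the space of FUNTFs is path-connected. After partial results in \cite{DS,GKLNT}, Cahill, Mixon and Strawn \cite{CMS} proved that this is always so over $\C$, and that it is so over $\R$ when $2\leq d\leq N-2$. They also proved irreducibility in all of these cases except the real case $(N,d)=(4,2)$.

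Attention then turned to general $\lambda$ and $r$. Needham and Shonkwiler \cite{NS1} showed that every nonempty $\Fr^\C$ is path-connected. Real frame spaces can be disconnected, and the general results about them give sufficient conditions. Mare \cite{Ma1} showed that the Gram matrices of real Parseval frames form a connected set when $r([d])\leq d-1$. In \cite{Ma3} he obtained the same conclusion for the frames themselves, and also treated equal norms when the eigenvalues are $1,2,\ldots,m$, each is repeated, and $N\geq d+2$.

There has been progress on higher homotopy groups as well. Caine, Needham and Shonkwiler \cite{CNS} gave sufficient conditions for their vanishing in the Parseval case, and Mare \cite{Ma2,Ma3} found classes of simply connected complex frame spaces. For real FUNTFs with $N\geq2d$, Ballas, Karabatman, Needham and Shonkwiler \cite{BKNS} proved that the oriented Grassmannian and its equal norm locus form a $(d-1)$-connected pair, and they computed the next relative homotopy group when $N\neq 2d+1$.

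\subsection{Main Results}
We give necessary and sufficient conditions for all $\lambda$ and $r$. For a set $J=\{j_1<\cdots<j_m\}$ of positive integers, let $\delta(J)=\sum_i(j_i-i)$. Call $(I,J)$ a \emph{violation} if $I\subset[N]$, $|I|=|J|$ and $r(I)>\lambda(J)$. One example is $I=[N]$, $J=[N+1]\setminus\{d\}$. Define
\[
c=c(\lambda,r)=\min\{\delta(J):(I,J)\text{ is a violation}\}.
\]
Thus $c\geq1$ if and only if $r$ is majorized by $\lambda$. As usual, every space is $(-2)$-connected, and $(-1)$-connected means nonempty.

\begin{theorem}\label{exact}
Let $\beta=\dim_\R\F$. The space $\Fr^\F$ is $(\beta c-2)$-connected and is not $(\beta c-1)$-connected. Moreover, if $c\geq1$, then $\pi_{2c-1}(\Fr^\C)\cong\Z^\nu$, where $\nu$ is the number of violations with $\delta(J)=c$.
\end{theorem}

In other words, $\Fr^\R$ is $q$-connected if and only if
\[
r_1+\cdots+r_m\leq\lambda_{j_1}+\cdots+\lambda_{j_m}\quad\text{whenever } m\leq N\text{ and }\sum_i(j_i-i)\leq q+1.
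\]
The case $q=-1$ is the Schur--Horn theorem. The case $q=0$ answers the real frame homotopy problem, and here we can say more. Borrowing a word from the theory of polygon spaces \cite{KM}, we call a set $I\subset[N]$ of size $k\geq1$ \emph{long} if
\[
r(I)>\lambda_1+\cdots+\lambda_{k-1}+\lambda_{k+1}.
\]
This forces $k\leq d$. Let $\Delta_I(F)$ be the minor of $F$ on the first $k$ rows and the columns in $I$.

\begin{theorem}\label{components}
Suppose $r$ is majorized by $\lambda$ and there are $L$ long sets. Then $\Fr^\R$ has exactly $2^L$ path components. The minors $\Delta_I$ with $I$ long never vanish on $\Fr^\R$, and two frames lie in the same component if and only if these minors have the same signs. In particular, $\Fr^\R$ is path-connected if and only if
\[
r_1+\cdots+r_k\leq\lambda_1+\cdots+\lambda_{k-1}+\lambda_{k+1}\quad\text{for all }k\in[d].
\]
\end{theorem}

For Parseval frames, this shows that the condition in \cite{Ma3} is also necessary. Passing to Gram matrices settles the connectivity of all real Schur--Horn fibers.

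\begin{corollary}\label{schurhorn}
Let $\lambda,r\in\R^N$ be nonincreasing with equal sums, and let $r$ be majorized by $\lambda$. Suppose there are $L$ long sets of size less than $N$, and that they have $s$ distinct sizes. Then the set of real symmetric matrices with spectrum $\lambda$ and diagonal $r$ has exactly $2^{L-s}$ path components. It is path-connected if and only if
\[
r_1+\cdots+r_{k-1}+r_{k+1}\leq\lambda_1+\cdots+\lambda_{k-1}+\lambda_{k+1}\quad\text{for all }k\in[N-1].
\]
\end{corollary}

To state our result on irreducibility, suppose $r$ is majorized by $\lambda$, and call $k\in[N]$ a \emph{cut} if $r([k])=\lambda([k])$. Note that $N$ is always a cut. The cuts are the right endpoints of a partition of $[N]$ into intervals, which we call \emph{blocks}. Given a block $B$, list the numbers $\lambda_i$ with $i\in B$ as $\mu_1\geq\cdots\geq\mu_n$. We say $B$ is \emph{exceptional} if one of the following holds:
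\begin{itemize}
\item[(E1)] the $\mu_i$ take exactly two values, one of which occurs only once;
\item[(E2)] $n\geq3$, $\mu_1>\mu_2=\cdots=\mu_{n-1}>\mu_n$, and $r_i=\mu_2$ for some $i\in B$;
\item[(E3)] $n=4$, $\mu_1=\mu_2>\mu_3=\mu_4$, and $r_i+r_j=\mu_1+\mu_4$ for some distinct $i,j\in B$.
\end{itemize}

\begin{theorem}\label{irreducible}
Suppose $r$ is majorized by $\lambda$. Then $\Fr^\C$ is an irreducible real algebraic variety. The variety $\Fr^\R$ is irreducible if and only if $\lambda_k=\lambda_{k+1}$ for every cut $k$ and no block is exceptional.
\end{theorem}

The exception $(N,d)=(4,2)$ of \cite{CMS} is an instance of (E3). Unlike the situation for FUNTFs, irreducibility does not imply connectivity. For instance, if $\lambda=(1,1)$ and $r=(0.7,0.7,0.2,0.2,0.2)$, then $\Fr^\R$ is irreducible and has two path components.

Finally, we extend the theorem of \cite{CMS} on \emph{full spark} frames, in which every $d$ vectors are linearly independent. For complex frames, the following is contained in \cite{NS2}.

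\begin{theorem}\label{fullspark}
Suppose $N>d$ and $r$ is majorized by $\lambda$. If $N$ is the only cut, then the full spark frames are open and dense in $\Fr^\F$. Otherwise there are none.
\end{theorem}

\subsection{Organization}
Section~2 sets up notation and attaches a polytope to each matrix. In Section~3 we show that $\Fr^\F$ has the homotopy type of an open set of matrices defined by rank inequalities. Section~4 analyzes this set and proves Theorems~\ref{exact} and~\ref{components} and Corollary~\ref{schurhorn}. Section~5 studies the nonorthodecomposable frames, and Section~6 proves Theorems~\ref{irreducible} and~\ref{fullspark}. Some remaining questions appear in Section~7.

\section{Preliminaries and Notation}

We drop the superscript $\F$ when either field is allowed. For $X\in\F^{d\times N}$, let $X_{k,I}$ be the submatrix on the first $k$ rows and the columns in $I$, so that $\Delta_I(X)=\det X_{|I|,I}$. For a square matrix $A$, let $A_I$ be the principal submatrix indexed by $I$, and let $\diag A$ be the vector of diagonal entries. The indicator vector of $I$ is $\mathbf 1_I$. A \emph{sign change} of a matrix negates some of its rows and columns.

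Put $a_k=\lambda_k-\lambda_{k+1}$ and $D=\{k:a_k>0\}$, so that $d\in D\subset[d]$. Define
\[
\rho_X(I)=\sum_{k\in D}a_k\rank X_{k,I}.
\]
Then $\rho_X([N])\leq r([N])$, with equality exactly when $X$ has rank $d$. We will work with the open sets
\begin{align*}
\Omega&=\{X\in\F^{d\times N}:\rho_X(I)\geq r(I)\text{ for all }I\subset[N]\},\\
\Omega^\circ&=\{X\in\Omega:\rho_X(I)>r(I)\text{ for all nonempty proper }I\subset[N]\}.
\end{align*}
We say $r$ is \emph{strictly majorized} by $\lambda$ if $r(I)<\lambda([\,|I|\,])$ for all nonempty proper $I$, that is, if $r$ is majorized by $\lambda$ and $[N]$ is a single block.

\subsection{Frame Theory}
Let $\mathcal H$ be the compact set of self-adjoint $N\times N$ matrices with eigenvalues $\lambda_1,\ldots,\lambda_N$, and let $\mathcal G=\{A\in\mathcal H:\diag A=r\}$. Each $A\in\mathcal H$ equals $\sum_{k\in D}a_kP_k$, where $P_k$ is the spectral projection for the $k$ largest eigenvalues. If $X$ has rank $d$, let $\Gamma(X)$ be the member of $\mathcal H$ whose projection $P_k$ has the same range as $X_{k,[N]}^*$ for each $k\in D$. Since $\rank X_{k,I}=\rank(P_k)_I$, the function $\rho_X$ depends only on $A=\Gamma(X)$, and we also denote it by $\rho_A$.

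On the manifold $\mathcal S=\{F:FF^*=\diag(\lambda_1,\ldots,\lambda_d)\}$ we have $\Gamma(F)=F^*F$. The map $\Gamma\colon\mathcal S\to\mathcal H$ is a principal bundle, whose group consists of the orthogonal or unitary matrices commuting with $\diag(\lambda_1,\ldots,\lambda_d)$. The preimage of $\mathcal G$ is $\Fr$.

As in \cite{CMS}, a frame is \emph{orthodecomposable} (OD) if its Gram matrix is block diagonal for some partition of $[N]$ into two nonempty sets. Otherwise it is \emph{nonorthodecomposable} (NOD).

\begin{proposition}\label{ranktrace}
We have $\Fr\subset\Omega$, and the set of NOD frames in $\Fr$ is $\Fr\cap\Omega^\circ$.
\end{proposition}

\begin{proof}
For a frame in $\Fr$ we have $r(I)=\sum_{k\in D}a_k\tr(P_k)_I$. The eigenvalues of $(P_k)_I$ lie in $[0,1]$, so its trace is at most its rank. Equality holds exactly when $(P_k)_I$ is a projection, that is, when $P_k$ is block diagonal for $I$ and its complement. This happens for all $k\in D$ exactly when the Gram matrix is block diagonal.
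\end{proof}

A \emph{distribution} is a family of numbers $u_I\geq0$, indexed by the sets $I\subset[N]$ with $|I|\in D$, such that $\sum_{|I|=k}u_I=1$ for each $k\in D$. Its \emph{mean} is
\[
m(u)=\sum_Ia_{|I|}u_I\mathbf 1_I.
\]
For $A=\Gamma(X)$ and $|I|=k\in D$, set
\begin{equation}\label{defq}
q_I(A)=\det(P_k)_I=\frac{|\Delta_I(X)|^2}{\sum_{|J|=k}|\Delta_J(X)|^2}.
\end{equation}
The Cauchy--Binet formula gives the second equality and shows that $q(A)$ is a distribution with mean $\diag A$. The support of $q(A)$ determines $\rho_A$, because $\rank X_{k,I}$ is the largest value of $|I\cap J|$ over the $k$-sets $J$ with $\Delta_J(X)\neq0$. Let $\Pi(A)$ be the polytope of means of distributions supported in $\supp q(A)$. The following description is a case of Edmonds' theorem on the greedy algorithm \cite{Ed}.

\begin{lemma}\label{polytope}
Let $s\in\R^N$ satisfy $s([N])=r([N])$. Then $s\in\Pi(A)$ if and only if $s(I)\leq\rho_A(I)$ for all $I$.
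\end{lemma}

\begin{proof}
If $s=m(u)$ with $\supp u\subset\supp q(A)$, then $s(I)=\sum_Ja_{|J|}u_J|I\cap J|\leq\rho_A(I)$. Conversely, assume the inequalities and take any $x\in\R^N$. Relabel so that $x_1\geq\cdots\geq x_N$, and write $A=\Gamma(X)$. For each $k\in D$, select a basis from the columns of $X_{k,[N]}$ greedily from left to right. These bases give a point $p\in\Pi(A)$ with $p([j])=\rho_A([j])\geq s([j])$ for all $j$, with equality for $j=N$. Summation by parts gives $\langle x,p\rangle\geq\langle x,s\rangle$. Hence no hyperplane separates $s$ from $\Pi(A)$.
\end{proof}

\section{Retracting $\Omega$ onto $\Fr^\F$}

The goal of this section is the following theorem.

\begin{theorem}\label{retract}
The inclusions $\Fr\hookrightarrow\Omega$ and $\Fr\cap\Omega^\circ\hookrightarrow\Omega^\circ$ are homotopy equivalences.
\end{theorem}

The underlying principle, that a semistable locus retracts onto a level set of a moment map, comes from Kempf--Ness and Kirwan \cite{KN,Ki}; see \cite{BH} for real loci. It was applied to frames in \cite{Ma1,CNS,BKNS,Ma3}, and the relation between torus orbits and polytopes goes back to \cite{At,GGMS}. We give a direct proof that covers both fields and needs no rationality assumption. It adapts the classical argument for uniqueness in log-linear models \cite{Bi}.

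The group $\R^N$ acts continuously on $\mathcal H$ by $x\cdot\Gamma(X)=\Gamma(Xe^{\diag(x)/2})$. By \eqref{defq},
\[
q_I(x\cdot A)=\frac{q_I(A)e^{x(I)}}{\sum_{|J|=|I|}q_J(A)e^{x(J)}}.
\]
Consequently, if $u$ and $u'$ are distributions supported in $\supp q(A)$ with the same mean, then
\begin{equation}\label{logidentity}
\sum_{I\in\supp q(A)}a_{|I|}(u_I-u_I')\log\frac{q_I(x\cdot A)}{q_I(A)}=\langle x,m(u)-m(u')\rangle=0.
\end{equation}

\begin{lemma}\label{separation}
If $A_n\to A$, $x_n\cdot A_n\to A'$ and $\diag A=\diag A'$, then $A=A'$.
\end{lemma}

\begin{proof}
Put $u=q(A')$ and $u'=q(A)$. For large $n$, both are supported in $\supp q(A_n)$, so \eqref{logidentity} holds for $x_n$ and $A_n$. Terms with $u_I=u_I'$ vanish, and every other term tends to a positive number or to $+\infty$. Thus $q(A)=q(A')$.

Now let $I$ and $J$ be sets of the same size in this common support. The ratio $\Delta_I/\Delta_J$ is a well defined continuous function near $A$ and $A'$, and the action multiplies it by positive numbers. Its values at $A$ and $A'$ therefore have the same argument as well as the same modulus. So for each $k\in D$, the ranges of the two projections $P_k$ have proportional Pl\"ucker coordinates, and $A=A'$.
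\end{proof}

\begin{lemma}\label{scaling}
For $A\in\mathcal H$ and $s\in\Pi(A)$, the closure of $\R^N\cdot A$ contains a unique matrix $\Phi(A,s)$ with diagonal $s$. The map $\Phi$ is continuous on $\{(A,s):s\in\Pi(A)\}$. If $s=m(u)$ with $\supp u=\supp q(A)$, then $q(\Phi(A,s))$ and $q(A)$ have the same support.
\end{lemma}

\begin{proof}
Write $s=m(u)$ with $\supp u\subset\supp q(A)$, and consider
\[
\varphi(x)=\sum_{k\in D}a_k\log\sum_{|I|=k}q_I(A)e^{x(I)}-\langle s,x\rangle.
\]
Its gradient is $\diag(x\cdot A)-s$. Each logarithm is at least the $u$-average of $\log q_I(A)+x(I)$, so $\varphi$ is bounded below. If $x_\varepsilon$ minimizes $\varphi+\varepsilon\|x\|^2$, then
\[
\|\nabla\varphi(x_\varepsilon)\|=2\varepsilon\|x_\varepsilon\|\leq2\sqrt{\varepsilon(\varphi(0)-\inf\varphi)}.
\]
Any limit point of $x_\varepsilon\cdot A$ as $\varepsilon\to0$ thus has diagonal $s$. Uniqueness follows from Lemma~\ref{separation}.

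Suppose $(A_n,s_n)\to(A,s)$ in the domain of $\Phi$, and that $\Phi(A_n,s_n)$ converges to some $A'$. Then $\diag A'=s$, and $z_n\cdot A_n\to A'$ for suitable $z_n$. Since $y\cdot A_n\to y\cdot A$ for each fixed $y$, a diagonal argument also gives $y_n$ with $y_n\cdot A_n\to\Phi(A,s)$. Lemma~\ref{separation} yields $A'=\Phi(A,s)$. As $\mathcal H$ is compact, $\Phi$ is continuous.

For the last claim, let $x_n\cdot A\to\Phi(A,s)$ and apply \eqref{logidentity} with $u'=q(\Phi(A,s))$. The terms with $u_I'>0$ stay bounded, while any term with $u_I'=0$ tends to $-\infty$. So there are no terms of the second kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{retract}]
For $A\in\Gamma(\Omega)$, Lemma~\ref{polytope} gives $r=m(u)$ with $\supp u\subset\supp q(A)$. Define
\[
H_t(A)=\Phi\bigl(A,(1-t)\diag A+tr\bigr),\qquad 0\leq t\leq1.
\]
For $t<1$, the distribution $(1-t)q(A)+tu$ has the same support as $q(A)$. Hence $H_t$ preserves the support of $q$, and so it preserves $\rho$. Also $H_1(A)\in\mathcal G\subset\Gamma(\Omega)$. Thus $H$ is a deformation retraction of $\Gamma(\Omega)$ onto $\mathcal G$ which fixes $\mathcal G$ pointwise.

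If $A\in\Gamma(\Omega^\circ)$, then Lemma~\ref{polytope} shows that $r+\varepsilon(r-\diag A)\in\Pi(A)$ for small $\varepsilon>0$. We may then choose $u$ with $\supp u=\supp q(A)$, so $H_1$ preserves the support as well. In particular, $H$ preserves $\Gamma(\Omega^\circ)$.

Lifting $H$ through the bundle $\mathcal S\to\mathcal H$ gives a homotopy of $\Omega\cap\mathcal S$ which starts at the identity, ends in $\Fr$, and preserves both $\Fr$ and $\Omega^\circ\cap\mathcal S$. Finally, Gram--Schmidt writes each $X$ of rank $d$ uniquely as $LF$, where $F\in\mathcal S$ and $L$ is lower triangular with positive diagonal. We have $\rho_X=\rho_F$, and the set of such $L$ is convex. So $\Omega$ and $\Omega^\circ$ deformation retract onto their intersections with $\mathcal S$.
\end{proof}

\begin{corollary}\label{dense}
If $r$ is strictly majorized by $\lambda$, then the frames with $\Delta_I\neq0$ for all $|I|\in D$ are dense in $\Fr$, and they are NOD.
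\end{corollary}

\begin{proof}
If $X$ has these minors nonzero, then $\rank X_{k,I}=\min(k,|I|)$ for $k\in D$. So $\rho_X(I)=\lambda([\,|I|\,])$ and $X\in\Omega^\circ$. Given $F\in\Fr$, choose such matrices $X_n\to F$. Then $H_1(\Gamma(X_n))\to\Gamma(F)$, and all of the coordinates $q_I$ of these Gram matrices are nonzero. By local triviality, they lift to frames converging to $F$.
\end{proof}

\section{Connectivity of $\Fr^\F$}

We begin by decomposing the complement of $\Omega$. Given $X$ and a set $I$ of size $m$, let $J_0$ consist of the $k\in[d]$ with $\rank X_{k,I}>\rank X_{k-1,I}$, and put
\[
J(X,I)=J_0\cup\{d+1,\ldots,d+m-|J_0|\}.
\]
Call a finite set $J$ \emph{reduced} if $J\setminus[d]$ is a possibly empty initial segment of $d+1,d+2,\ldots$. For reduced $J$ with $|J|=|I|$, let $C_{I,J}=\{X:J(X,I)=J\}$.

\begin{lemma}\label{cells}
The set $C_{I,J}$ is a nonempty algebraic submanifold of codimension $\delta(J)$ over $\F$, and it is irreducible if $\F=\C$. On it, $\rho_X(I)=\lambda(J)$.
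\end{lemma}

\begin{proof}
Choose the rows of $X_{d,I}$ in order. Row $k$ ranges over the complement of the span of the earlier rows if $k\in J$, and over that span if $k\notin J$. So $C_{I,J}$ is a tower of vector bundles and dense open subsets of vector bundles. Its codimension is
\[
\sum_{k\in[d]\setminus J}\bigl(m-|J\cap[k]|\bigr)=\#\{(k,j):1\leq k<j,\ k\notin J,\ j\in J\}=\delta(J).
\]
Finally, $\rho_X(I)=\sum_ka_k|J\cap[k]|=\lambda(J)$.
\end{proof}

The pieces with $\delta(J)=1$ lie in the hypersurfaces $\Delta_I=0$. For an arbitrary family of minors, the complement of these hypersurfaces can be very complicated. The families that arise here turn out to be special. Call a family $\cL$ of nonempty subsets of $[N]$ of size at most $d$ \emph{tame} if, for $I,I'\in\cL$,
\[
|I|=|I'|\ \Longrightarrow\ |I\setminus I'|\leq1,\qquad |I|<|I'|\ \Longrightarrow\ I\subset I'.
\]
Let $W(\cL)=\{X\in\F^{d\times N}:\Delta_I(X)\neq0\text{ for all }I\in\cL\}$.

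\begin{lemma}\label{tame}
Let $\cL$ be tame. Over $\R$, each of the $2^{|\cL|}$ sign patterns of the minors $\Delta_I$, $I\in\cL$, defines a nonempty connected subset of $W(\cL)$, and the sign changes permute these subsets transitively. Over $\C$, the group $\pi_1(W(\cL))$ is abelian.
\end{lemma}

\begin{proof}
Assume $\cL\neq\emptyset$. Let $k_1<\cdots<k_s$ be the sizes that occur, and put $k_0=0$. One member of each size gives a chain, so after permuting columns we may assume $[k_t]\in\cL$ for all $t$. The rows below row $k_s$ are unconstrained, so we may also assume $k_s=d$.

By block Gaussian elimination, a matrix with all $\Delta_{[k_t]}\neq0$ factors uniquely as $X=LU$ in the following way. The matrix $L$ is $d\times d$ and block lower triangular, with invertible diagonal blocks $L_t$ of size $k_t-k_{t-1}$. The matrix $U$ is $d\times N$ and block upper triangular, with identity diagonal blocks. The free entries of $L$ and $U$ serve as coordinates, and
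\[
\Delta_{[k_t]}(X)=\det L_1\cdots\det L_t.
\]
By tameness, every other member of size $k_t$ has the form $I=([k_t]\setminus\{i\})\cup\{j\}$ with $k_{t-1}<i\leq k_t<j$. For this set,
\[
\Delta_I(X)=\pm\Delta_{[k_t]}(X)\,U_{ij},
\]
with a sign that does not depend on $X$. Different sets $I$ give different free entries $U_{ij}$. Therefore $W(\cL)$ is the product of the groups $GL_{k_t-k_{t-1}}(\F)$, of $|\cL|-s$ copies of $\F\setminus\{0\}$, and of a vector space. This proves everything but transitivity.

Consider the graph on $[N]$ whose edges are the pairs $\{i,j\}$ above. For fixed $t$, tameness says that any two edges share their $i$ or their $j$, so these edges form a star. Its vertices lie in the union, but not in the intersection, of the members of size $k_t$. Hence the stars for different $t$ are disjoint, and the graph is a forest. Multiplying the columns by signs $\epsilon_1,\ldots,\epsilon_N$ multiplies $\Delta_I/\Delta_{[k_t]}$ by $\epsilon_i\epsilon_j$, so the signs of these ratios can be prescribed independently. Negating row $k_t$ preserves the ratios and negates exactly the minors of size at least $k_t$. So we can then prescribe the signs of the $\Delta_{[k_t]}$ too.
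\end{proof}

Suppose $r$ is majorized by $\lambda$, and let $g(I)=\lambda([\,|I|\,])-r(I)\geq0$. A set $I$ is long exactly when $g(I)<a_{|I|}$. If $|I|=k\leq l=|I'|$ and $h=|I\setminus I'|$, then
\begin{equation}\label{slack}
g(I)+g(I')-g(I\cap I')-g(I\cup I')=\sum_{t=1}^h(\lambda_{k+1-t}-\lambda_{l+t})\geq h(\lambda_k-\lambda_{l+1}).
\end{equation}
The difference $\lambda_k-\lambda_{l+1}$ equals $a_k$ if $k=l$, and is at least $a_k+a_l$ if $k<l$.

\begin{lemma}\label{long}
If $r$ is majorized by $\lambda$, then the family $\cL$ of long sets is tame. Moreover, $\Omega\subset W(\cL)$, and $W(\cL)\setminus\Omega$ is covered by sets $C_{I,J}$ with $\delta(J)\geq2$.
\end{lemma}

\begin{proof}
For long sets $I$ and $I'$, \eqref{slack} gives $h(\lambda_k-\lambda_{l+1})<a_k+a_l$. So $h\leq1$ if $k=l$, and $h=0$ if $k<l$.

Let $I$ be long of size $k$. If $\Delta_I(X)=0$, then $J(X,I)\neq[k]$, and so $\rho_X(I)\leq\lambda([k-1])+\lambda_{k+1}<r(I)$. Thus $\Omega\subset W(\cL)$. By Lemma~\ref{cells}, the complement of $\Omega$ is the union of the $C_{I,J}$ over the violations with $J$ reduced. None has $\delta(J)=0$. If $\delta(J)=1$, then $J=[k-1]\cup\{k+1\}$ with $k=|I|$, so $I$ is long and $\Delta_I$ vanishes on $C_{I,J}$.
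\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
By Theorem~\ref{retract}, we may replace $\Fr$ with $\Omega$. The complement $Z$ of $\Omega$ is a finite union of sets defined by upper bounds on ranks, so it is algebraic. It is also the union of the $C_{I,J}$ over the violations with $J$ reduced. Any violation with $\delta(J)=c$ has $J$ reduced, since otherwise we could lower $\delta(J)$ without changing $\lambda(J)$. Hence $Z$ has real codimension exactly $\beta c$. If $c=0$, then $Z$ is the whole space and we are done, so assume $c\geq1$. Then $\Omega\neq\emptyset$.

A smooth map $S^j\to\Omega$ extends to a map from the ball into $\F^{d\times N}$. We can perturb the extension away from the boundary so that it is transverse to each $C_{I,J}$ in $Z$. If $j+1<\beta c$, it then misses $Z$. So $\Omega$ is $(\beta c-2)$-connected.

Let $n=\beta dN$, and let $Z^+=Z\cup\{\infty\}\subset S^n$. Alexander duality gives
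\[
\widetilde H_{\beta c-1}(\Omega)\cong\widetilde H^{n-\beta c}(Z^+)
\]
with any coefficients. The space $Z^+$ is homeomorphic to a compact real algebraic set of dimension $n-\beta c$, and every such set carries a nonzero fundamental class with $\Z/2$ coefficients \cite[Sections 3.5 and 11.3]{BCR}. So both sides are nonzero with $\Z/2$ coefficients. (In dimension zero, note that $Z^+$ contains both $0$ and $\infty$.) Thus $\Omega$ is not $(\beta c-1)$-connected.

Now let $\F=\C$. With integer coefficients, the right side is free abelian on the irreducible components of $Z$ of largest dimension. These are the closures of the $C_{I,J}$ for the violations with $\delta(J)=c$, and we claim they are distinct. Such a closure is a proper subvariety, places no condition on the columns outside $I$, and is symmetric in the columns in $I$. So it determines $I$, and its generic ranks then determine $J$. We conclude that $H_{2c-1}(\Omega;\Z)\cong\Z^\nu$.

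For $c\geq2$, the Hurewicz theorem finishes the proof. For $c=1$, Lemma~\ref{long} shows that $\Omega$ arises from $W(\cL)$ by deleting a closed set of real codimension at least $4$. So $\pi_1(\Omega)\cong\pi_1(W(\cL))$, which is abelian by Lemma~\ref{tame} and therefore equals $H_1(\Omega;\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{components}]
By Lemmas~\ref{tame} and~\ref{long}, the components of $W(\cL)$ correspond to the $2^L$ sign patterns, and $\Omega$ arises from $W(\cL)$ by deleting a closed set of codimension at least $2$. This neither empties nor disconnects any component. Now apply Theorem~\ref{retract}. For the last assertion, there is a long set of size $k$ if and only if $[k]$ is long.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{schurhorn}]
Adding a constant to every $\lambda_i$ and $r_i$, we may assume $\lambda_N>0$ and take $d=N$. Then $[N]$ is long, so there are $L+1$ long sets with $s+1$ sizes, and all of these sizes lie in $D$. The set in question is the quotient of $\Fr^\R$ by the orthogonal matrices $Q$ that commute with $\diag(\lambda)$. For $|I|=k\in D$, such a matrix multiplies $\Delta_I$ by $\det Q_{[k]}$, and these signs are independent for different $k$. So the $2^{L+1}$ components fall into orbits of size $2^{s+1}$. Finally, $L=s$ means that there is at most one long set of each size $k<N$, and $r([k-1])+r_{k+1}$ is the second largest of the sums $r(I)$ with $|I|=k$.
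\end{proof}

\begin{example}
For FUNTFs with $N>d$, we claim that $c=\min(d,N-d)$. Given $J$, put $a=d-|J\cap[d]|$ and $b=|J\setminus[d]|$. Then $\delta(J)\geq ab$, and the inequality $r(I)>\lambda(J)$ reads $a/d+b/(N-d)>1$. Since $b\leq N-d+a$ and $|J|\leq N$, a violation has $a,b\geq1$, and so $ab\geq a+b-1\geq\min(d,N-d)$. The choices $J=\{d+1\}$ and $J=[N]\setminus\{d\}$ give violations with $\delta(J)=d$ and $\delta(J)=N-d$. Thus the real FUNTF space is exactly $(\min(d,N-d)-2)$-connected, in agreement with \cite{CMS,BKNS}, and the complex one is exactly $(2\min(d,N-d)-2)$-connected.
\end{example}

\section{The subset of NOD frames}

For the study of irreducibility, it is convenient to complete frames to square matrices. Put $\Lambda=\diag(\lambda_1,\ldots,\lambda_N)$ and
\[
\cU=\{U\in\F^{N\times N}:U^*U=\mathrm{Id},\ \diag(U^*\Lambda U)=r\}.
\]
In the real case, let $\cU^+=\cU\cap SO(N)$. Taking the first $d$ rows of $\Lambda^{1/2}U$ defines a linear surjection $\cU\to\Fr$. If $\F=\R$ and $N>d$, then its restriction to $\cU^+$ is still surjective, since we may negate the last row.

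In this section we assume that $r$ is strictly majorized by $\lambda$. Adding a constant to $\lambda_1,\ldots,\lambda_N$ and to each $r_i$ does not affect $\cU$ or the conditions (E1)--(E3). So we may assume $d=N$, and then $U\mapsto\Lambda^{1/2}U$ identifies $\cU$ with $\Fr$. We write $A=U^*\Lambda U$.

\begin{proposition}\label{nod}
The NOD members of $\cU$ form a dense real analytic submanifold, of codimension $N-1$ in the orthogonal or unitary group. It is connected if $\F=\C$. If $\F=\R$ and the block $[N]$ is not exceptional, then the sign changes permute its components transitively.
\end{proposition}

\begin{proof}
Density follows from Corollary~\ref{dense}. A vector $x$ is orthogonal to the image of the differential of $U\mapsto\diag A$ exactly when $\diag(x)$ commutes with $A$. At a NOD point this forces $x$ to be constant. So the map is a submersion there onto the hyperplane of vectors with sum $r([N])$.

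By Theorem~\ref{retract}, it remains to find the components of $\Omega^\circ$. Its complement is a union of sets $C_{I,J}$, and by strict majorization they all have $\delta(J)\geq1$. This settles the complex case. In the real case, let
\[
\cL=\{[N]\}\cup\{I:\emptyset\neq I\neq[N],\ g(I)\leq a_{|I|}\}.
\]
Just as in Lemma~\ref{long}, $\Omega^\circ$ arises from $W(\cL)$ by deleting a closed set of codimension at least $2$. By Lemma~\ref{tame}, it suffices to show that $\cL$ is tame.

Take $I,I'\in\cL\setminus\{[N]\}$ of sizes $k\leq l$. Note that $a_k,a_l>0$, because $g>0$ on nonempty proper sets. If $I$ and $I'$ are not complementary, then $g(I\cap I')+g(I\cup I')>0$. So \eqref{slack} gives $h(\lambda_k-\lambda_{l+1})<a_k+a_l$, and we conclude as before. If they are complementary, then $h=k$ and
\[
\sum_{t=1}^k(\lambda_{k+1-t}-\lambda_{l+t})=g(I)+g(I')\leq a_k+a_l.
\]
Suppose $k<l$. Each summand is at least $a_k+a_l$, so $k=1$ and equality holds throughout. This says that $\lambda_2=\lambda_{N-1}$ and $r(I)=\lambda_2$, which is (E2). Suppose $k=l\geq2$. Each summand is at least $a_k$, so $k=2$ and equality holds throughout. This says that $N=4$, $\lambda_1=\lambda_2$, $\lambda_3=\lambda_4$ and $r(I)=\lambda_1+\lambda_3$, which is (E3). The only case left is $k=l=1$, which is consistent with tameness.
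\end{proof}

Next we use eigensteps \cite{CFMPS} to show that the $3\times3$ principal submatrices of $A$ are usually nondegenerate.

\begin{lemma}\label{triples}
Suppose $\F=\R$, $N\geq3$, and $[N]$ is not exceptional. Then $\cU$ has a dense open subset on which, for every set $I$ of size $3$, the matrix $A_I$ has three distinct eigenvalues, none of which equals any $r_i$ with $i\in I$.
\end{lemma}

\begin{proof}
Fix $I$. The condition is the nonvanishing of a polynomial that is invariant under sign changes. If this polynomial vanishes on a nonempty open subset of $\cU$, then by Proposition~\ref{nod} it vanishes on one NOD component, hence on all of them, and hence on $\cU$. So we need only one matrix satisfying the condition. We permute the columns so that $I=[3]$; the ordering of $r$ plays no role below.

A \emph{pattern} is an array $(x_{n,i})_{1\leq i\leq n\leq N}$ with $x_{N,i}=\lambda_i$ and $x_{n+1,i}\geq x_{n,i}\geq x_{n+1,i+1}$. By Cauchy's interlacing theorem and its converse \cite[Section 4.3]{HJ}, the patterns are exactly the arrays of eigenvalues of $A_{[1]},\ldots,A_{[N]}$ for real $A\in\mathcal H$. The diagonal of $A$ is the vector $w(x)$ of successive differences of the row sums.

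The entry $x_{n,i}$ lies between $\lambda_{i+N-n}$ and $\lambda_i$. Call it \emph{frozen} if these two numbers are equal, and \emph{free} otherwise. Let $\bar x_{n,i}$ be the average of $\lambda_i,\ldots,\lambda_{i+N-n}$. In the pattern $\bar x$, every interlacing inequality involving a free entry is strict. For small $\varepsilon>0$, the vector $r+\varepsilon(r-w(\bar x))$ is majorized by $\lambda$, so it equals $w(x')$ for some pattern $x'$. Then $x=(x'+\varepsilon\bar x)/(1+\varepsilon)$ has the same strictness property and satisfies $w(x)=r$. We may therefore perturb the free entries in row $3$ of $x$, as long as we keep their sum.

Strict majorization and the failure of (E1) give $\lambda_1>\lambda_{N-1}$ and $\lambda_2>\lambda_N$. So both entries of row $2$ are free, and the entries of row $3$ are distinct. A frozen entry of row $3$ equals $\lambda_1$, or $\lambda_N$, or $\lambda_2=\lambda_{N-1}$. It differs from every $r_i$, by strict majorization in the first two cases and by the failure of (E2) in the third.

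If row $3$ has at least two free entries, a generic perturbation moves them off the $r_i$. If it has exactly one, then the inequalities $\lambda_1>\lambda_{N-1}$ and $\lambda_2>\lambda_N$ force $N=4$ and $\lambda_1=\lambda_2>\lambda_3=\lambda_4$. The free entry is then $\lambda_1+\lambda_4-r_4$, which differs from $r_1,r_2,r_3$ because (E3) fails.
\end{proof}

\section{Irreducibility of $\Fr^\F$ and consequences}

In \cite{CMS}, irreducibility is deduced from the connectivity of the NOD frames. That argument still applies over $\C$, but over $\R$ the NOD frames are often disconnected. Instead we complexify the real equations and choose the columns one at a time. In the next three results, orthogonality refers to the bilinear form $u\cdot v=u^Tv$.

\begin{lemma}\label{quadrics}
Let $T$ be a complex symmetric $n\times n$ matrix and let $t\in\C$. Suppose $\rank(T-t)\geq3$, and $\rank(T-z)\geq2$ for all $z\in\C$. Then $Q=\{u\in\C^n:u\cdot u=1,\ u\cdot Tu=t\}$ is irreducible of dimension $n-2$.
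\end{lemma}

\begin{proof}
The cone $V$ defined by $u\cdot(T-t)u=0$ is a quadric of rank at least $3$, so it is irreducible and normal. Suppose $u\cdot u$ is a square, possibly zero, in its function field. By normality and homogeneity, it is then the square of a linear form $\ell$ on $V$. So $u\cdot u-\ell(u)^2=\kappa\,u\cdot(T-t)u$ for some $\kappa$, which is nonzero since $n\geq3$. This gives $\rank(T-t-1/\kappa)\leq1$, a contradiction. Hence $\{(u,y)\in V\times\C^\times:y^2=u\cdot u\}$ is irreducible of dimension $n-1$. The map $(u,y)\mapsto(u/y,y)$ identifies it with $Q\times\C^\times$.
\end{proof}

The last three columns must be chosen together.

\begin{lemma}\label{curve}
Let $T$ be a complex symmetric $3\times3$ matrix with distinct eigenvalues $\tau_1,\tau_2,\tau_3$. Suppose $r_1+r_2+r_3=\tr T$ and $\tau_j\neq r_i$ for all $i,j$. Then $Y=\{U\in SO_3(\C):\diag(U^TTU)=r\}$ is an irreducible curve.
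\end{lemma}

\begin{proof}
Since its eigenvalues are distinct, $T$ is diagonalized by an element of $SO_3(\C)$. So assume $T$ is diagonal. Put $A=U^TTU$, $s=r_1+r_2$ and $\chi(z)=\prod_j(z-\tau_j)$, and let $u_1,u_2,u_3$ be the columns of $U$. Let $\widetilde Y$ be the set of pairs $(U,x)$ such that $U\in Y$ and $x$ is an eigenvalue of $A_{[2]}$. The other eigenvalue is $x'=s-x$. Computing the $(3,3)$ entry of $(z-A)^{-1}$ in two ways gives
\begin{equation}\label{resolvent}
\sum_j\frac{U_{j3}^2}{z-\tau_j}=\frac{(z-x)(z-x')}{\chi(z)},\qquad\text{that is,}\qquad U_{j3}^2=\frac{(\tau_j-x)(\tau_j-x')}{\chi'(\tau_j)}.
\end{equation}
Thus $x$ determines $u_3$ up to finitely many choices. Given $u_3$, the vector $u_1$ lies on the irreducible conic of unit vectors in $u_3^\perp$ and satisfies $u_1\cdot Tu_1=r_1$. There are finitely many such vectors unless $A_{[2]}=r_1\mathrm{Id}$. That would make $A-r_1$ singular, which is excluded. So $x$ has finite fibers on $\widetilde Y$. Counting equations shows that all components of $Y$ and $\widetilde Y$ have dimension at least $1$. Hence they are curves, and $x$ is nonconstant on each component of $\widetilde Y$.

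We may therefore discard finitely many values of $x$. For the remaining values, \eqref{resolvent} implies $u_3\cdot u_3=1$ and $u_3\cdot Tu_3=r_3$. Put $e=(T-x)^{-1}u_3$ and $e'=u_3\times e$. Evaluating the first identity in \eqref{resolvent} and its derivative at $z=x$ shows that $e,e'$ is an orthogonal basis of $u_3^\perp$ with
\[
e\cdot e=e'\cdot e'=-(x-x')/\chi(x).
\]
The compression of $T$ to $u_3^\perp$ is $\diag(x,x')$ in this basis. Writing $u_1=\alpha e+\alpha'e'$, the conditions $u_1\cdot u_1=1$ and $u_1\cdot Tu_1=r_1$ become
\[
\alpha^2=-\frac{(x-r_2)\chi(x)}{(x-x')^2},\qquad \alpha'^2=-\frac{(x-r_1)\chi(x)}{(x-x')^2},
\]
and then $u_2=u_3\times u_1$. So, away from the discarded values, $\widetilde Y$ is the cover of the $x$-line obtained by taking square roots of the five polynomials
\[
p_j=(x-\tau_j)(x-s+\tau_j)\quad(j\in[3]),\qquad p_4=(x-r_1)\chi(x),\qquad p_5=(x-r_2)\chi(x).
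\]
By Kummer theory, its number of components equals the number of subsets of these polynomials whose product is a square.

The hypothesis gives $s-\tau_j\neq r_1,r_2$. It also gives $s-\tau_j\neq\tau_k$ for $k\neq j$, since otherwise the third eigenvalue would be $r_3$. So, for $j\in[3]$, a square product can involve $p_j$ only if $\tau_j=s/2$. It can involve $p_4$ or $p_5$ only if $r_1=r_2=s/2$, and then it involves both. At most one of the distinct numbers $\tau_1,\tau_2,\tau_3,r_1$ equals $s/2$. If none does, then $\widetilde Y$ is irreducible, and so is its image $Y$.

Otherwise $\widetilde Y$ has two components. In this case $(x-x')^2$ is the square of a regular function $h$ on $Y$. Indeed, it equals $4A_{12}^2$ if $r_1=r_2$, and it equals $-4\chi'(\tau_j)U_{j3}^2$ if $\tau_j=s/2$. So $\widetilde Y$ is the union of the two graphs $x=(s\pm h)/2$, and $h$ is nonconstant on each component of $Y$. Thus $\widetilde Y$ has twice as many components as $Y$, and again $Y$ is irreducible.
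\end{proof}

\begin{proposition}\label{oneblock}
If $r$ is strictly majorized by $\lambda$ and $[N]$ is not exceptional, then $\cU^+$ is an irreducible real algebraic variety.
\end{proposition}

\begin{proof}
The case $N=1$ is trivial and the case $N=2$ falls under (E1), so let $N\geq3$. For $U\in SO_N(\C)$, let $T_n$ be the compression of $\Lambda$ to the orthogonal complement of the columns $u_{n+1},\ldots,u_N$. It depends only on these columns, and it is represented by $(U^T\Lambda U)_{[n]}$. Let $Y$ be the set of $U\in SO_N(\C)$ with $\diag(U^T\Lambda U)=r$ which satisfy the following open conditions:
\begin{itemize}
\item[(i)] for $4\leq n\leq N$, the pair $(T_n,r_n)$ satisfies the hypotheses of Lemma~\ref{quadrics};
\item[(ii)] $T_3$ satisfies the hypotheses of Lemma~\ref{curve}.
\end{itemize}
Every point of $\cU^+$ in the dense open set of Lemma~\ref{triples} belongs to $Y$. For (i), it suffices to look at the principal submatrix on $\{1,2,n\}$.

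We build $Y$ by choosing $u_N,u_{N-1},\ldots,u_4$ in turn, and then $(u_1,u_2,u_3)$. Before each step, we pass to the open subset of the previous stage on which the relevant condition holds. The choice of $u_n$ imposes two equations in a vector bundle of rank $n$, and all of its fibers are irreducible of dimension $n-2$ by Lemma~\ref{quadrics}. The last choice imposes two equations in a bundle with fiber $SO_3(\C)$, and all of its fibers are irreducible curves by Lemma~\ref{curve}.

Suppose the base of one of these steps is irreducible of dimension $b$, and the fibers have dimension $e$. By the count of equations, each component of the total space has dimension at least $b+e$. So each component dominates the base and contains the general fiber, and there is only one component. By induction, $Y$ is irreducible of dimension $\sum_{n=3}^N(n-2)=\binom{N-1}{2}$.

By Proposition~\ref{nod}, the real points of $Y$ contain a manifold of real dimension $\binom N2-(N-1)=\binom{N-1}{2}$. They are therefore Zariski dense in $Y$. If a product of two real polynomials vanishes on $\cU^+$, then it vanishes on $Y$, and so one factor vanishes on $Y$. That factor vanishes on a dense subset of $\cU^+$, and hence on $\cU^+$.
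\end{proof}

\begin{proof}[Proof of Theorem~\ref{irreducible}]
Let $A\in\mathcal G$, and let $k$ be a cut. Interlacing and the equality of traces show that $A_{[k]}$ has eigenvalues $\lambda_1,\ldots,\lambda_k$, and that the complementary principal submatrix has the remaining ones. Comparing Frobenius norms shows that $A$ is block diagonal. Thus $A=\bigoplus_BA_B$, summed over the blocks, where $A_B$ has eigenvalues $(\lambda_i)_{i\in B}$ and these strictly majorize $(r_i)_{i\in B}$. Let $\cU_B$ be the analogue of $\cU$ for the block $B$, and let $\mathcal K$ be the centralizer of $\Lambda$ in the orthogonal or unitary group. Then
\[
\cU=\mathcal K\cdot\prod_B\cU_B.
\]
Recall that products and polynomial images of irreducible sets are irreducible. By the identity theorem, so is any variety containing a dense connected analytic submanifold.

{\bf Case ($\F=\C$):} The group $\mathcal K$ is connected, and each $\cU_B$ is irreducible by Proposition~\ref{nod}. So $\cU$ is irreducible, and so is its image $\Fr^\C$.

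{\bf Case ($\F=\R$, sufficiency):} The condition at the cut $N$ says that $N>d$, so $\Fr^\R$ is the image of $\cU^+$. Let $\mathcal K^0$ be the identity component of $\mathcal K$. Every element of $\mathcal K$ is an element of $\mathcal K^0$ times a diagonal sign matrix, and each $\cU_B$ is invariant under negating rows. So any $U\in\cU^+$ can be written as $Q\cdot\bigoplus_BU_B$ with $Q\in\mathcal K^0$ and $U_B\in\cU_B$, where an even number of the $U_B$ have determinant $-1$.

For each cut $k<N$ we have $\lambda_k=\lambda_{k+1}$, so the matrix that negates rows $k$ and $k+1$ lies in $\mathcal K^0$. Moving this matrix from one factor to the other changes the determinants of two adjacent blocks. We can thus make every $\det U_B$ equal to $1$. Hence $\cU^+=\mathcal K^0\cdot\prod_B\cU_B^+$, which is irreducible by Proposition~\ref{oneblock}.

{\bf Case ($\F=\R$, necessity):} It suffices to find sets $I\neq I'$ and a constant $\kappa>0$ such that $\Delta_I^2=\kappa^2\Delta_{I'}^2$ on $\Fr^\R$ and $\Delta_I$ is not identically zero. Here we allow $I'=\emptyset$, with $\Delta_\emptyset=1$. Indeed, $\Fr^\R$ is then the union of the subvarieties $\Delta_I=\pm\kappa\Delta_{I'}$. Negating a column in the symmetric difference of $I$ and $I'$ exchanges these subvarieties, so both are proper.

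For $|I|=k\in D$, \eqref{defq} gives $\Delta_I^2=\lambda_1\cdots\lambda_k\det(P_k)_I$. If $k$ is a cut with $\lambda_k>\lambda_{k+1}$, then $(P_k)_{[k]}$ is the identity, so $\Delta_{[k]}^2$ is a nonzero constant.

Now let $B=\{k+1,\ldots,k+n\}$ be exceptional. If $\mu_m>\mu_{m+1}$, then $P_{k+m}=\mathrm{Id}\oplus P_m'\oplus0$, where $P_m'$ is the spectral projection of $A_B$ for its $m$ largest eigenvalues. So for $E\subset B$ of size $m$, the function $\Delta_{[k]\cup E}^2$ is a positive constant times $\det(P_m')_E$. It is not identically zero, by Corollary~\ref{dense} applied to $\cU_B$. When $\mu_1$ or $\mu_n$ is a simple eigenvalue of $A_B$, let $v$ or $w$, respectively, be a unit eigenvector. For $i\in B$ we have
\[
\det(P_1')_{\{i\}}=v_i^2,\qquad\det(P_{n-1}')_{B\setminus\{i\}}=w_i^2.
\]
Under (E1), the prescribed diagonal makes $v_i^2$ or $w_i^2$ constant. Under (E2), the equation $A_{ii}=\mu_2$ reads $(\mu_1-\mu_2)v_i^2=(\mu_2-\mu_n)w_i^2$. Under (E3), put $E=\{i,j\}$ and $E'=B\setminus E$. Then $\tr(P_2')_{E'}=1$, and Jacobi's complementary minor identity gives
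\[
\det(P_2')_E=\det(\mathrm{Id}-P_2')_{E'}=1-\tr(P_2')_{E'}+\det(P_2')_{E'}=\det(P_2')_{E'}.
\]
In each case we have an identity of the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fullspark}]
Being full spark is an open condition. If $N$ is the only cut, then density follows from Corollary~\ref{dense}, since $d\in D$. If there is another cut, then the preceding proof shows that every frame in $\Fr$ is OD. An OD frame with $N>d$ either contains a zero vector or has more than $k$ vectors in a subspace of some dimension $k<d$, so it is not full spark.
\end{proof}

\section{Discussion}

The set $\Omega$ is determined by the list of violations. So, for fixed $N$ and $d$, Theorem~\ref{retract} shows that the homotopy type of $\Fr^\F$ depends only on this list, even when the variety is singular.

Theorem~\ref{exact} locates the first nonzero homotopy group over both fields, but for $c\geq2$ we have identified that group only over $\C$. Over $\R$, the answer also involves the orientability of the sets $C_{I,J}$ and the way their closures meet in codimension one. Relations among the natural generators already occur for FUNTFs with $N=2d+1$ \cite{BKNS}, and we do not know a general formula. It would also be interesting to describe the higher homotopy groups of the individual components in Theorem~\ref{components}.

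\end{document}
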